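# Cyclotron damping and Faraday rotation of gravitational waves of arbitrary amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a plane gravitational wave of arbitrary amplitude, waveform and polarization travelling along the magnetic field of a collisionless relativistic plasma. The Maxwell–Vlasov equations are reduced exactly to ordinary differential equations. The Einstein equations, background curvature included, are then solved by quadratures to first order in the gravitational coupling. For every gyrotropic distribution function, the energy lost by the wave is a sum of three non-negative terms. This excludes the cyclotron instability previously reported for this geometry, although gain is possible at every oblique angle. We also obtain a sharp upper bound on the cyclotron absorption, the finite amplitude Faraday rotation in a strong field, and the linear damping rate in closed form at any temperature.

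## I. INTRODUCTION

The back-reaction of a magnetized collisionless plasma on a gravitational wave was calculated by Macedo and Nelson [1] and, for relativistic and nonthermal distributions, by Servin, Brodin and Marklund [2]. For propagation along the field, Ref. [2] found Faraday rotation and a resonance at twice the gyrofrequency. It concluded that the resonance damps the wave in equilibrium, but can amplify it when the temperature is anisotropic. Later work added the coupling to electromagnetic perturbations [3] and, for unmagnetized matter, collisions [4] and gauge invariant formulations [5].

These theories are linear in the wave amplitude. At finite amplitude there are results for single particles [6,7], for test distributions on plane waves [8], and for fluid or drift models of propagation across the field [9]. We know of no kinetic theory of cyclotron damping at finite amplitude.

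Here we give such a theory for the geometry of Ref. [2]. The dispersion relation is replaced by a transport equation that is exact in the amplitude. It contains the electrostatic field driven by the wave, and also the curvature produced by the plasma and the magnetic field, which Ref. [2] left out. The main result is a two-sided bound: the fraction of its energy that a pulse of length $\ell$ loses to cyclotron absorption, per unit distance, lies between zero and $8\pi G\ell P_{\rm ad}$. Here $P_{\rm ad}$ is the adiabatically compressed perpendicular pressure. The lower bound holds however far the plasma is from equilibrium, and we trace the instability of Ref. [2] to an inconsistent nonrelativistic limit.

Several of the tools are old. The use of the light-front momentum comes from electromagnetic autoresonance [10] and wakefield theory [11]. The two-coefficient description of a parametrically driven oscillator is standard [12], and measuring the energy of a wave by its focusing power is due to Penrose [13]. The cancellation behind our linear result has an electromagnetic counterpart, the competition of axial and azimuthal bunching [14].

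Section II sets up the equations and section III treats single particles. The back-reaction and the main result are derived in section IV. Section V deals with instabilities, and section VI discusses the results and their limits. An appendix contains the derivation of the field equations and a check of the constraint.

## II. BASIC EQUATIONS

We put $c=\epsilon_0=k_B=1$, $\kappa=8\pi G$, $u=t-z$ and $v=(t+z)/2$. Subscripts $u,v$ on scalars denote derivatives, a prime means $\partial_u$, and a bar means complex conjugation. The metric is

$$ds^2=-2e^{\nu}du\,dv+g_{AB}\,dx^Adx^B,\qquad \rho\equiv r^2\equiv\sqrt{\det g_{AB}},\tag{1}$$

where $x^A=(x,y)$ and all functions depend on $u$ and $v$ only.

Introduce a transverse orthonormal frame by $g=\mathsf e^T\mathsf e$, rotated so that $\mathsf e_u\mathsf e^{-1}$ is symmetric. Representing frame vectors by $X=X_1+iX_2$, we define the complex shears $\sigma,\zeta$ and a real rotation rate $\chi$ by

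$$\mathsf e_u\mathsf e^{-1}X=\frac{r_u}{r}X+\sigma\bar X,\qquad \mathsf e_v\mathsf e^{-1}X=\Big(\frac{r_v}{r}+i\chi\Big)X+\zeta\bar X.\tag{2}$$

For a weak wave, $\sigma=\frac12(h_++ih_\times)'$.

Let $\Pi=\frac12(T_{11}-T_{22})+iT_{12}$ and $P_t=\frac12(T_{11}+T_{22})$. The exact Einstein equations, together with the integrability conditions of Eq. (2), are (see the Appendix)

$$\rho_{uv}=\kappa\rho T_{uv},\tag{3}$$

$$2r(r\zeta)_u+\rho_v\sigma=\kappa\rho e^\nu\Pi,\tag{4}$$

$$\sigma_v=\zeta_u+2i\chi\sigma,\qquad \chi_u=2\,{\rm Im}(\sigma\bar\zeta),\tag{5}$$

$$\nu_{uv}+2r_{uv}/r+2\,{\rm Re}(\sigma\bar\zeta)=-\kappa e^\nu P_t,\tag{6}$$

$$r_{uu}-\nu_ur_u+|\sigma|^2r=-\tfrac12\kappa rT_{uu},\qquad r_{vv}-\nu_vr_v+|\zeta|^2r=-\tfrac12\kappa rT_{vv}.\tag{7}$$

The incident wave is the exact vacuum solution with $\nu=\zeta=\chi=0$ and

$$r''=-|\sigma|^2r,\qquad r(0)=1,\quad r'(0)=0.\tag{8}$$

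Here $\sigma(u)$ is any continuous complex function on $0\le u\le\ell$, and the wave is absent for $u<0$. We stay in front of the focal plane $r=0$, so that $0<r\le1$.

The electromagnetic field that shares the symmetry of the wave is

$$F=B\,dx\wedge dy+E\,dv\wedge du,\qquad E=\Phi'(u),\qquad \Phi(0)=E(0)=0.\tag{9}$$

The constant $B$ is the undisturbed magnetic field, and the locally measured field is $B/\rho$.

A particle of mass $m$, charge $q$ and energy $\varepsilon$ is described by $p=p_1+ip_2$ and $\alpha=p^u=\varepsilon-p_\parallel>0$. Then $p^v=(m^2+|p|^2)/2\alpha$, and the invariant momentum measure is $d^2p\,d\alpha/\alpha$. Values at $u=0$ are denoted $p_0$ and $\alpha_0$, and $p_\perp\equiv|p_0|$.

Ahead of the wave each species has a gyrotropic distribution $f_0(p_\perp,\alpha_0)\ge0$. We write

$$\langle X\rangle\equiv\sum_{\rm species}\int X f_0\,d^2p_0\,d\alpha_0 .\tag{10}$$

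For example, the initial perpendicular pressure is $P_\perp=\langle p_\perp^2/2\alpha_0\rangle$. The undisturbed plasma carries no charge or current:

$$\langle q\rangle=0,\qquad \big\langle q(m^2+p_\perp^2)/\alpha_0^2\big\rangle=0.\tag{11}$$

In the nonlinear theory we take the initial momenta to be bounded. Otherwise $f_0$ is arbitrary.

## III. CYCLOTRON RESONANCE ACCELERATION

The incident wave is independent of $v$ and $x^A$, so the covariant momenta $p_v=-\alpha$ and $p_A$ change only through the Lorentz force. In frame components this gives

$$\alpha=\alpha_0-q\Phi,\qquad (rp)'=-i\Omega\,rp-\sigma\,r\bar p,\qquad \Omega\equiv\frac{qB}{\rho\alpha}.\tag{12}$$

Since $\Omega$ does not depend on $p$, the transverse motion is *linear*, at any amplitude and any particle energy. Hence $rp=ap_0+b\bar p_0$, where

$$a'=-i\Omega a-\sigma\bar b,\qquad b'=-i\Omega b-\sigma\bar a,\qquad a(0)=1,\quad b(0)=0.\tag{13}$$

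The coefficients depend on the species and on $\alpha_0$, but not on $p_0$. Both $|a|^2$ and $|b|^2$ have the derivative $-2\,{\rm Re}(\sigma\bar a\bar b)$, so $|a|^2-|b|^2=1$. Averaging over the initial gyrophase, we get

$$[\rho|p|^2]_{\rm av}=(1+2|b|^2)\,p_\perp^2,\qquad [\rho p^2]_{\rm av}=2ab\,p_\perp^2 .\tag{14}$$

The quantity $\rho|p|^2$ is proportional to the magnetic moment. Its mean value can therefore never fall below the initial one.

The gain is limited by the focusing of the wave. With $\xi=\int_0^u|\sigma|\,du$,

$$|b|^2\le\sinh^2\xi\le-u\,r'/r.\tag{15}$$

The first inequality follows from $(|b|^2)'\le2|\sigma||a||b|$, which says that ${\rm arsinh}|b|$ grows no faster than $\xi$.

For the second, put $Y=-r'/r$ and $Z=u^{-1}\sinh^2\xi$. Both vanish as $u\to0$. Eq. (8) and direct differentiation give

$$Y'=|\sigma|^2+Y^2,\qquad Z'=|\sigma|^2+Z^2-\big(|\sigma|-u^{-1}\sinh\xi\cosh\xi\big)^2 .$$

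Thus $(Y-Z)'\ge(Y+Z)(Y-Z)$, and $Y\ge Z$ follows.

Both inequalities become equalities for the chirped wave

$$\sigma=\frac{\sigma_0\,e^{-2i\theta}}{1-\sigma_0^2u^2},\qquad \theta\equiv\int_0^u\Omega\,du,\tag{16}$$

with constant $\sigma_0>0$. Substitution shows that in this case $r^2=1-\sigma_0^2u^2$, $\tanh\xi=\sigma_0u$, $a=e^{-i\theta}\cosh\xi$ and $b=-e^{-i\theta}\sinh\xi$.

A monochromatic wave is much less efficient. Take test particles ($\Phi=0$) and $\sigma=\sigma_0e^{-i\omega u}$, with strain $h=2\sigma_0/\omega\ll1$. Setting $r=1$ would give $|b|=\sinh\sigma_0u$ at resonance, which is the unlimited acceleration of Refs. [2,6]. However, Eq. (8) gives $r=\cos\sigma_0u$, and the compression of the magnetic flux shifts the gyrofrequency. To find the effect of this shift, define

$$Q\equiv\int_0^u\sigma e^{2i\theta}du=\int_0^{\sigma_0u}e^{2i\phi(s)/h}ds,\qquad \phi=\lambda\tan s-s,\qquad \lambda=\frac{2qB}{\alpha_0\omega}.\tag{17}$$

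We use van der Corput's lemma [15]: if $|d^j\phi/ds^j|\ge1$ on an interval, with $d\phi/ds$ monotonic when $j=1$, then $|\int e^{i\tau\phi}ds|\le C_j\tau^{-1/j}$, where $C_j$ depends only on $j$.

Where $\lambda\sec^2s\le\frac12$, the first derivative of $\phi$ is monotonic and at most $-\frac12$. On the remaining interval the third derivative is at least $1$. Hence $Q=O(h^{1/3})$, uniformly in $\lambda$ and up to the focal plane.

Integrating Eq. (13) by parts gives

$$be^{i\theta}=-Q\,\bar ae^{-i\theta}-\int_0^uQ\,\bar Q'\,be^{i\theta}du .$$

Since $\int|Q'|du=\xi<\pi/2$, both $a$ and $b$ are bounded. It follows first that $b=O(h^{1/3})$, and then that $|b|=|Q|+O(h^{2/3})$.

For an initially resonant particle, $\lambda=1$ and $\phi\simeq s^3/3$ near the stationary point. Using $|\int_0^\infty e^{is^3}ds|=0.893$, the mean relative gain of magnetic moment for $h\to0$ at fixed $\sigma_0u$ is

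$$2|b|^2\simeq2\,(0.893)^2(3h/2)^{2/3}\simeq2.09\,h^{2/3}.\tag{18}$$

## IV. CYCLOTRON DAMPING

We expand in $\kappa$ at fixed $\sigma$, $f_0$ and $B$, in a fixed coordinate region. No expansion in the amplitude is made. To first order, the sources in Eqs. (3)–(7) are those of the plasma moving in the incident wave.

### A. Maxwell–Vlasov equations

The Vlasov equation is solved by $f(u,p,\alpha)=f_0(p_\perp,\alpha_0)$. By Eqs. (12) and (13), $\rho\,d^2p\,d\alpha=d^2p_0\,d\alpha_0$. The current and the particle stress are therefore

$$\rho J^\mu=\langle qp^\mu/\alpha\rangle,\qquad \rho T^{\mu\nu}_{\rm part}=\langle p^\mu p^\nu/\alpha\rangle.\tag{19}$$

The components $J^A$, $T_{uA}$ and $T_{vA}$ have integrands odd in $p_0$ and vanish. Also $J^u=0$ by Eq. (11). The only nontrivial Maxwell equation is then $(\rho E)'=-\rho J^v$, that is

$$(\rho\Phi')'=-\Big\langle\frac{q}{2\alpha^2}\Big[m^2+\frac{p_\perp^2}{\rho}(1+2|b|^2)\Big]\Big\rangle.\tag{20}$$

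Eqs. (8), (13) and (20) form a closed system of ordinary differential equations. It is locally Lipschitz, and has a unique solution as long as $r$ and the smallest $\alpha$ in the plasma remain positive. We call this range of $u$ the *regular interval*, and assume that it contains the pulse.

The condition on $\alpha$ excludes breaking of the electrostatic wake. For any given pulse it holds at low enough density, since $b$ is bounded by Eq. (15). It holds at every density for real $\sigma$ in a pair plasma with equal distributions, where the two currents cancel and $\Phi\equiv0$.

Adding the Maxwell stress to Eq. (19) and using Eq. (14), we obtain

$$\begin{aligned}N&\equiv\rho T_{vv}=\langle\alpha\rangle=\langle\alpha_0\rangle,\qquad\qquad \Pi=\Big\langle\frac{p_\perp^2\,ab}{\rho^2\alpha}\Big\rangle,\\ H&\equiv\rho T_{uv}=\Big\langle\frac{m^2+p_\perp^2(1+2|b|^2)/\rho}{2\alpha}\Big\rangle+\frac{\rho E^2}{2}+\frac{B^2}{2\rho}.\end{aligned}\tag{21}$$

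Note that $N$ is constant, by neutrality.

### B. Back-reaction

On $v=0$ we prescribe the incident $\sigma$, set $\nu=0$, and determine $r$ from the first of Eqs. (7). On the front $u=0$ we set $\nu=\zeta=\chi=0$. At the origin we take $r=1$ and $r_u=r_v=0$, so that the background is momentarily static there. All $v$-derivatives are then $O(\kappa)$.

Eqs. (3), (4) and the second of Eqs. (5) integrate to

$$\rho_v=\kappa\Big[\int_0^uH\,du-Nv\Big],\qquad \zeta=\frac1{2r}\int_0^u\frac{\kappa\rho\Pi-\rho_v\sigma}{r}\,du,\qquad \chi=2\int_0^u{\rm Im}(\sigma\bar\zeta)\,du.\tag{22}$$

The term $-Nv$ is fixed by the second of Eqs. (7), which reads $\rho_{vv}=-\kappa N$. That equation holds for all $u$ because $N$ is constant.

The first of Eqs. (5) now becomes the transport equation for the waveform,

$$\sigma_v=\frac\kappa2\Pi-\frac{\rho_v}{2\rho}\sigma-\frac{r'}{r}\zeta+2i\chi\sigma.\tag{23}$$

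Its right-hand side is known from Eqs. (21) and (22). Finally, $\nu$ follows by integrating Eq. (6), and the Appendix verifies that the first of Eqs. (7) is preserved in $v$. All the Einstein equations are thus satisfied up to $O(\kappa^2)$.

### C. Energy loss

Following the idea of Ref. [13], we measure the energy of the pulse per unit comoving area by the convergence it produces:

$$\mathcal E(v)\equiv\kappa^{-1}\big[\rho_u(0,v)-\rho_u(\ell,v)\big].\tag{24}$$

To leading order $\kappa\mathcal E=-2rr'|_{u=\ell}$. For a weak wave this gives the usual expression $\mathcal E=(16\pi G)^{-1}\int(h_+'^2+h_\times'^2)\,du$.

Eq. (3) gives $-d\mathcal E/dv=H(\ell)-H(0)$, up to terms of order $\kappa$. The right-hand side is the energy given to the particles and the electromagnetic field, since $\varepsilon=p^v+\alpha/2$ and $\langle\alpha\rangle$ is constant. To evaluate it, we insert in Eq. (21) the identity

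$$\frac1\alpha-\frac1{\alpha_0}=\frac{q\Phi}{\alpha_0^2}+\frac{q^2\Phi^2}{\alpha_0^2\alpha}.$$

The term linear in $\Phi$ drops out by Eq. (11). What remains is

$$-\frac{d\mathcal E}{dv}=W_c+W_a+W_e,\tag{25}$$

where, with all quantities taken at $u=\ell$,

$$\begin{aligned}W_c&=\Big\langle\frac{p_\perp^2|b|^2}{\rho\alpha}\Big\rangle,\\ W_a&=\Big(\frac1\rho-1\Big)\Big[\frac{B^2}{2}+\Big\langle\frac{p_\perp^2}{2\alpha}\Big\rangle\Big],\\ W_e&=\frac{\rho E^2}{2}+\Phi^2\Big\langle\frac{q^2(m^2+p_\perp^2)}{2\alpha_0^2\alpha}\Big\rangle.\end{aligned}\tag{26}$$

These are the cyclotron absorption, the work of adiabatic compression, and the energy of the electrostatic wake. Each is non-negative, because $f_0\ge0$, $\alpha>0$ and $\rho\le1$.

Moreover, Eq. (15) gives $|b|^2\le\kappa\ell\mathcal E/2\rho$. Let $P_{\rm ad}=\langle p_\perp^2/2\rho^2\alpha\rangle$, which is the perpendicular pressure the particles would have at $u=\ell$ with their initial magnetic moments. We arrive at the main result.

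*For every waveform, polarization and amplitude within the regular interval, and every gyrotropic plasma obeying Eq. (11), the energy of the pulse is nonincreasing to first order in $G$. The three losses in Eq. (25) are separately non-negative, and*

$$0\le W_c\le8\pi G\,\ell\,P_{\rm ad}\,\mathcal E.\tag{27}$$

The constant cannot be improved. Let all particles with $p_\perp\ne0$ belong to one species and share one value of $\alpha_0$. Solve Eq. (20) with $\rho=1-\sigma_0^2u^2$ and $|b|^2=(1-\rho)/\rho$, and use the resulting $\Omega$ in Eq. (16). This selfconsistent solution gives equality in the upper bound.

### D. Faraday rotation

By Eq. (13), $(ab)'=-2i\Omega\,ab-\sigma(1+2|b|^2)$. Therefore

$$ab=-e^{-2i\theta}\int_0^u\sigma\,(1+2|b|^2)\,e^{2i\theta}du.\tag{28}$$

Consider large $B$, for a smooth pulse with $\sigma(0)=0$ and with $\alpha$ bounded away from zero. By Eqs. (15) and (20), $\Phi$ and its first two derivatives are bounded independently of $B$.

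One integration by parts in Eq. (28) gives $ab=O(B^{-1})$. Hence $|b|^2=O(B^{-2})$ and $(|b|^2)'=O(B^{-1})$. A second integration by parts then gives $ab=i\sigma/2\Omega+O(B^{-2})$. The factor $\alpha$ cancels in Eq. (21), leaving

$$\Pi=\frac{2i\eta}{\rho}\,\sigma+O(B^{-2}),\qquad \eta\equiv\Big\langle\frac{p_\perp^2}{4qB}\Big\rangle.\tag{29}$$

Turning the polarization through an angle $\psi$ multiplies $\sigma$ by $e^{2i\psi}$. The stress term in Eq. (23) is thus a pure rotation, at the rate $d\psi/dv=\kappa\eta/2\rho$, for any waveform. The amplitude enters this rate only through the compression $1/\rho$. For a nonrelativistic Maxwellian, $\eta$ is the gyroviscosity $\sum nT/2\omega_c$ [16], where $\omega_c=qB/m$.

### E. Dispersion relation

To first order in the amplitude, $\Phi$ and the last two terms of Eq. (23) vanish, so that $(r\sigma)_v=\kappa\Pi/2$. For our background, curvature therefore only multiplies the shear by $1/r(u,v)$, a factor common to all frequencies and polarizations.

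Put $r\sigma\propto e^{-i\omega u+i\,\delta k\,v}$, where the two signs of $\omega$ represent the two helicities. Eqs. (21) and (28) give

$$\delta k=-\kappa\int\frac{\mathcal P(\omega_1)\,d\omega_1}{\omega-\omega_1+i0},\qquad \mathcal P(\omega)\equiv\Big\langle\frac{p_\perp^2}{2\alpha_0}\,\delta\Big(\omega-\frac{2qB}{\alpha_0}\Big)\Big\rangle.\tag{30}$$

These linear formulas extend to unbounded momenta, provided $P_\perp$ is finite. The amplitude damping rate $\Gamma={\rm Im}\,\delta k$ obeys

$$\Gamma(\omega)=8\pi^2G\,\mathcal P(\omega)\ge0,\qquad \int_{-\infty}^{\infty}\Gamma\,d\omega=8\pi^2GP_\perp.\tag{31}$$

Thus the damping measures the pressure of the resonant particles, and no derivative of $f_0$ enters. The sum rule has the form known for viscoelastic bodies [17], with $P_\perp$ in place of the shear modulus.

The rotation rate at any frequency is the principal value

$$\frac{d\psi}{dv}=\frac14{\rm Re}\,[\delta k(\omega)+\delta k(-\omega)]=\frac\kappa2\,{\rm P}\!\!\int\frac{\omega_1\mathcal P(\omega_1)}{\omega_1^2-\omega^2}\,d\omega_1 .\tag{32}$$

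### F. Equilibrium plasma

Let $f_0=ne^{-\varepsilon/T}/[4\pi m^2TK_2(\mu)]$, with $\mu=m/T$. Since $\varepsilon=\alpha_0/2+(m^2+p_\perp^2)/2\alpha_0$, the integral over $p_0$ in Eq. (30) is Gaussian. We find

$$\Gamma=\frac{4\pi^2G}{|\omega|}\sum_{\beta>0}\frac{nT\beta^2}{K_2(\mu)}\exp\Big[-\frac\mu2\Big(\beta+\frac1\beta\Big)\Big],\qquad \beta\equiv\frac{2\omega_c}{\omega},\tag{33}$$

where the sum is over the species with $\beta>0$.

In the relativistic regime, Ref. [2] obtained this rate by numerical integration. At fixed $\omega$, each term of Eq. (33) peaks at $\beta=(2+\sqrt{4+\mu^2})/\mu$. For $\mu=0.1$ this is $\omega_c/\omega=20.0$, in agreement with the value reported there.

## V. NONEQUILIBRIUM PLASMA

### A. Parallel propagation

Eq. (31) contradicts the instability reported in Ref. [2], so we check it against the dispersion relation of that paper. Put $\Lambda=\omega\varepsilon-kp_\parallel$ and $D=\Lambda\mp2qB$, and regard $f_0$ as a function of $p_\perp$ and $p_\parallel$. The relation then reads

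$$\omega^2-k^2=-\frac{\pi\kappa}{2}\sum\iint\frac{p_\perp^4}{\varepsilon D}\big(\Lambda\,\partial_{p_\perp}+kp_\perp\partial_{p_\parallel}\big)f_0\;dp_\perp dp_\parallel .\tag{34}$$

We integrate by parts, using

$$\partial_{p_\perp}(\Lambda/\varepsilon)+\partial_{p_\parallel}(kp_\perp/\varepsilon)=0,\qquad (\Lambda\partial_{p_\perp}+kp_\perp\partial_{p_\parallel})D=(\omega^2-k^2)p_\perp .$$

The result is

$$\omega^2-k^2=\kappa\sum\int\frac{d^3p}{\varepsilon}f_0\Big[\frac{p_\perp^2\Lambda}{D}-(\omega^2-k^2)\frac{p_\perp^4}{4D^2}\Big].\tag{35}$$

To first order in $\kappa$, the order used in Ref. [2], we set $k=\omega$ on the right. The double pole disappears, $\Lambda=\omega\alpha_0$, and Eq. (30) is recovered. The general dispersion relation of Ref. [2] therefore agrees with ours, and gives no growth.

The discrepancy arises in the nonrelativistic limit taken afterwards. The resonant particles lie on the paraboloid

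$$p_\parallel=p_r+\frac{p_\perp^2}{2\alpha_0},\qquad p_r=\frac{m^2-\alpha_0^2}{2\alpha_0},$$

which Ref. [2] replaces by a plane of constant $p_\parallel$. For a bi-Maxwellian this gives a rate proportional to $1+\Delta$, where $\Delta=p_rT_\perp/\alpha_0T_\parallel$, and hence apparent growth for $\Delta<-1$. But the replacement discards a term $\Delta\,p_\perp^2/2mT_\perp$ in the exponent of $f_0$. It is valid only for $|\Delta|\ll1$, however low the temperature.

Eq. (35) also limits the roots that a first-order expansion could miss, such as beam modes. Let $k$ be real, $s={\rm Im}\,\omega>0$ and $M=\max|\omega\pm k|$. Then

$$|D|\ge\varepsilon s,\qquad |\Lambda|\le\varepsilon M,\qquad |\omega^2-k^2|\ge Ms .$$

Using also $p_\perp\le\varepsilon$, Eq. (35) implies $Ms\,(1-\kappa P_\perp/2s^2)\le2\kappa P_\perp M/s$. Every root, for every $f_0$, therefore satisfies

$${\rm Im}\,\omega\le\sqrt{20\pi GP_\perp}.\tag{36}$$

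This is at most of the order of the free-fall rate, at which the static background assumed in Eq. (34) itself fails.

### B. Oblique propagation

The restriction to parallel propagation is necessary. To show this we adapt the electromagnetic cyclotron maser mechanism [18].

Take a pair plasma with a smooth isotropic distribution $f_0(\varepsilon)$ and a magnetic field along $x$. Let a weak wave $h_\times={\rm Re}\,(\hat he^{-i\omega u})$, with $\omega>0$, travel along $z$. The background is even under $x\to-x$ and the wave is odd. The only induced potential is therefore $A_x={\rm Re}\,(\hat Ae^{-i\omega u})$, and the particle Hamiltonian is perturbed by $V=-(p_x/\varepsilon)(h_\times p_y+qA_x)$.

On unperturbed orbits $p_y=p_*\sin\varphi$, $z=z_0+p_y/qB$ and $d\varphi/dt=qB/\varepsilon$. The harmonics of $V$ in $\varphi$ are

$$V_j=-\frac{p_x}{\varepsilon}\big(q\hat AJ_j-i\hat h\,p_*\dot J_j\big),$$

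where the Bessel functions $J_j$ and their derivatives $\dot J_j$ have the argument $\omega p_*/qB$.

With $\omega_j=jqB/\varepsilon$, the linearized Vlasov equation gives $\delta f_j=-\omega_jV_j\,\partial_\varepsilon f_0/(\omega-\omega_j+i0)$. The mean field energy is constant, so the mean power supplied by the gravitational wave is that absorbed by the particles. Averaging $\sum\int\delta f\,\partial_tV\,d^3p$, we get

$$W=-\frac{\pi\omega^2}{2}\sum_{{\rm species},\,j}\int\partial_\varepsilon f_0\,|V_j|^2\,\delta(\omega-\omega_j)\,d^3p.\tag{37}$$

Choose $f_0$ supported near a single resonant energy $|jqB|/\omega>m$, with positive slope at that energy. Eq. (37) with $\hat h=0$ shows that the conductivity has a nonzero dissipative part. Maxwell's equation, whose vacuum part vanishes at $k=\omega$, then determines a finite $\hat A$.

The functions $J_j$ and $p_*\dot J_j$ of $p_*$ are linearly independent. Hence $V_j\not\equiv0$ on the resonant sphere whatever $\hat A$ is, and $W<0$.

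A boost along the field keeps $f_0$ gyrotropic and turns the angle of propagation into any value strictly between $0$ and $\pi$. The four-momentum transferred is proportional to the wave four-vector, so the sign of $W$ is unchanged. The field axis is thus the only direction in which all gyrotropic plasmas are passive.

## VI. SUMMARY AND DISCUSSION

For propagation along the magnetic field, Eqs. (13) and (20)–(23) extend the theory of cyclotron damping and Faraday rotation to arbitrary amplitude, with the electrostatic wake and the background curvature included. The extension is possible because the transverse motion is linear at fixed light-front momentum. The same fact fixes the sign of the energy transfer: a linear area-preserving map cannot reduce the mean square radius of a rotationally symmetric distribution. Loss cones, rings, beams and temperature anisotropies are therefore all unable to amplify the wave. The upper bound in Eq. (27) has a different origin, namely that a wave strong enough to accelerate the particles must also focus.

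The results have three limitations.

1. The back-reaction is calculated to first order in $G$. The region must be small compared with the background curvature radius, and small enough that this curvature does not detune the resonance.
2. The nonlinear solution assumes plane symmetry, and ends at the focal plane or when the wake breaks.
3. A nonequilibrium plasma may have electromagnetic or electrostatic instabilities of its own, which Eq. (25) does not exclude.

The damping is far too weak to be observed in the interstellar medium, as Ref. [2] already concluded. Eq. (27) shows that neither a large amplitude nor a special distribution can raise it above a limit set by the pressure and the pulse length. A gravitational cyclotron maser must operate obliquely to the field. There $\alpha$ is coupled to the transverse motion, and the finite amplitude kinetic problem remains open.

## VII. APPENDIX

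For the metric (1), the standard Ricci components of a space-time with two commuting Killing vectors [19] are $R_{aA}=0$ and

$$R^A{}_B=\frac{e^{-\nu}}{2\rho}\big[(\rho g^{-1}g_u)_v+(\rho g^{-1}g_v)_u\big]^A{}_B,$$

$$R_{ab}=R^{(2)}_{ab}-\nabla_a\nabla_b\ln\rho-\tfrac14{\rm tr}\,(g^{-1}g_a\,g^{-1}g_b).$$

Here the indices $a,b$ run over $u,v$, and $g_a=\partial_ag$. The only nonzero component of $R^{(2)}_{ab}$ is $R^{(2)}_{uv}=-\nu_{uv}$.

Let $\mathsf U=\mathsf e_u\mathsf e^{-1}$ and $\mathsf V=\mathsf e_v\mathsf e^{-1}$. The integrability condition is $\mathsf U_v-\mathsf V_u+[\mathsf U,\mathsf V]=0$. Its antilinear and linear parts are Eqs. (5).

If $\mathsf V_s$ is the symmetric part of $\mathsf V$, then $g^{-1}g_u=2\mathsf e^{-1}\mathsf U\mathsf e$ and $g^{-1}g_v=2\mathsf e^{-1}\mathsf V_s\mathsf e$. The trace of $R^A{}_B$ is $2e^{-\nu}\rho_{uv}/\rho$, which gives Eq. (3). Its traceless part in the frame is

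$$\frac{e^{-\nu}}{\rho}\big[(\rho\sigma)_v-2i\chi\rho\sigma+(\rho\zeta)_u\big]=\kappa\Pi,$$

which, with Eq. (5), gives Eq. (4). The components $R_{ab}$ give Eqs. (6) and (7).

It remains to show that the constraint

$$C\equiv r_{uu}-\nu_ur_u+|\sigma|^2r+\tfrac12\kappa rT_{uu}=0$$

is preserved by the solution of section IV B. To first order in $\kappa$, Eqs. (6), (8), (22) and (23) give

$$\begin{aligned}r_{uuv}&=\frac{\kappa H'}{2r}-\frac{\kappa Hr'}{r^2}+\frac{\rho_v|\sigma|^2}{2r}+\frac{\rho_vr'^2}{r^3},\\ -\nu_{uv}r'&=\frac{\kappa Hr'}{r^2}-\frac{\rho_vr'^2}{r^3}+2r'\,{\rm Re}(\sigma\bar\zeta)+\kappa r'P_t,\\ (|\sigma|^2r)_v&=\kappa r\,{\rm Re}(\bar\sigma\Pi)-\frac{\rho_v|\sigma|^2}{2r}-2r'\,{\rm Re}(\sigma\bar\zeta).\end{aligned}$$

Adding these,

$$C_v=\frac{\kappa}{2r}\big[H'+\rho'P_t+2\rho\,{\rm Re}(\bar\sigma\Pi)\big],\qquad P_t=\Big\langle\frac{|p|^2}{2\rho\alpha}\Big\rangle+\frac{E^2}{2}+\frac{B^2}{2\rho^2}.$$

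We now differentiate $H$. Eq. (12) gives $(|p|^2)'=-(\rho'/\rho)|p|^2-2\,{\rm Re}(\bar\sigma p^2)$. By Eq. (20), the variation of $\alpha$ contributes $-E(\rho E)'$. Together with the field terms, this gives $H'=-\rho'P_t-2\rho\,{\rm Re}(\bar\sigma\Pi)$. Hence $C_v=O(\kappa^2)$, as required.
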